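\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{An upper bound for the Bogomolny--Schmit constant\\ from self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized number of nodal domains of the random plane wave converges to a constant $\nu$. The percolation model of Bogomolny and Schmit predicts $\nu\approx0.0624$, while simulations give $0.0589$. The best upper bound in the literature, $\nu\le 0.2251$, comes from counting horizontal tangencies of nodal lines and goes back to 1962. In this paper we prove that $\nu<0.175$. The proof uses a feature that the random wave provably shares with critical percolation, namely self-duality at saddle points. A monotone coupling carries this property over to the tangency points.
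\end{abstract}

\section{Introduction}

The random plane wave with wave number $1$ is the function
\begin{equation}\label{eq:wave}
\phi=X_0J_0(r)+\sqrt2\sum_{n\ge1}J_n(r)\,(X_n\cos n\theta+Y_n\sin n\theta),
\end{equation}
where $(r,\theta)$ are polar coordinates and $X_n,Y_n$ are independent standard Gaussians. It is stationary and isotropic, and it solves $\Delta\phi+\phi=0$. Berry \cite{Berry} proposed it as a model for high-energy eigenfunctions of chaotic billiards. Its nodal domains are the connected components of $\{\phi\neq0\}$.

The number $N(R)$ of nodal domains contained in the disc of radius $R$ is not a local quantity, so the Kac--Rice formula does not give its mean. Nazarov and Sodin \cite{NS09,NS16} proved that the limit
$$
\nu=4\pi\lim_{R\to\infty}\frac{\E N(R)}{\pi R^2}
$$
exists and is positive. The factor $4\pi$ is the customary normalization by Weyl's law. The same constant appears on the sphere, where a random spherical harmonic of degree $n$ has $(\nu+o(1))n^2$ nodal domains.

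Bogomolny and Schmit \cite{BS} modelled the nodal domains by critical bond percolation on the square lattice. Local extrema play the role of sites. Saddle points play the role of bonds, which are open or closed with equal probability. This led them to conjecture that
\begin{equation}\label{eq:BS}
\nu=\frac{3\sqrt3-5}{\pi}\approx0.0624 .
\end{equation}
We are concerned with what can be proved about the value of $\nu$.

\section{Results}

\subsection*{Number of nodal domains}

Conjecture \eqref{eq:BS} has been tested numerically by Nastasescu \cite{Nas}, Konrad \cite{Kon}, and Beliaev and Kereta \cite{BK}. The last two works agree on the value $0.0589$. The rigorous bounds in the literature are much further apart:
$$
1.39\times10^{-4}\le\nu\le\frac1{\sqrt2\,\pi}=0.22507\ldots
$$
The lower bound is due to Ingremeau and Rivera \cite{IR}. The upper bound is a case of Swerling's estimate \cite{Sw}, restated in \cite{BMM1}. It uses only the fact that a closed nodal line has at least two horizontal tangents. Beliaev, McAuley and Muirhead \cite{BMM1} expressed $\nu$ through the connectivity of saddle points and suggested that this might lead to tighter bounds. We show that it does.

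\begin{theorem}
The Bogomolny--Schmit constant satisfies
$$
\nu\le\frac{2.37+e^{-9/2}}{2\,(\sqrt2\,\pi+1.37\sqrt3)}<0.175 .
$$
\end{theorem}

The idea is to count nodal domains in two ways. The first count uses tangency points at which a nodal line closes up. The second uses saddle points at which an excursion set closes a circuit. We couple the wave seen from a typical tangency point with the wave seen from a typical saddle point, in such a way that the two events exclude each other. Each event is likely when $\nu$ is large, so $\nu$ cannot be large.

The saddle count is taken from \cite{BMM1}. The monotonicity in the level in Lemma~\ref{lem:half} is a version of the one found in \cite{BMM2}, and we claim no novelty for it or for the inequality \eqref{eq:b1} behind it. The new ingredients are the coupling between the two kinds of points and its combination with self-duality. No simulations are involved. The only numerical inputs are tabulated values of Bessel functions and of the normal distribution \cite{AS}.

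Let $g$ be the sum of the terms with $n\ge3$ in \eqref{eq:wave}. Its law is invariant under rotations and under change of sign, and $g=O(r^3)$ at the origin. Hence, at the origin,
\begin{equation}\label{eq:jet}
\begin{gathered}
\phi=X_0,\qquad \phi_x=\frac{X_1}{\sqrt2},\qquad \phi_y=\frac{Y_1}{\sqrt2},\\
\phi_{xx}=-\frac{X_0}2+\frac{X_2}{\sqrt8},\qquad
\phi_{yy}=-\frac{X_0}2-\frac{X_2}{\sqrt8},\qquad
\phi_{xy}=\frac{Y_2}{\sqrt8}.
\end{gathered}
\end{equation}
We use the Kac--Rice formula with weights \cite[Theorem 6.4]{AW}. Both of its sides define finite measures on the space of functions, so it extends from continuous weights to all bounded Borel weights. We write $\Psi(x)$ for the probability that a standard Gaussian exceeds $x$.

\subsection*{Two Bessel inequalities}

\begin{lemma}\label{lem:bessel}
For all $r\ge0$,
\begin{equation}\label{eq:b1}
1-J_0(r)\ge2|J_2(r)| .
\end{equation}
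If moreover $0\le\theta\le\pi$ and $6/7\le\kappa\le2$, then
\begin{equation}\label{eq:b2}
W:=1-J_0(r)+3.2\,J_1(r)\sin\theta+\kappa J_2(r)\cos2\theta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $1-J_0=2J_2+2J_4+\cdots$, and for $r\le5$ every term on the right is non-negative. The successive extrema of $J_n$ decrease in absolute value. The first ones beyond $r=5$ are $J_0(7.016)\approx0.3001$ and $J_2(6.706)\approx-0.3135$. So $|J_0|+2|J_2|<0.93$ for $r\ge5$, and \eqref{eq:b1} follows.

Where $J_1(r)\ge0$, inequality \eqref{eq:b2} is a consequence of \eqref{eq:b1}. It remains to treat $3.8\le r\le7.4$ and $r\ge r_3$, where $r_3=10.173\ldots$ is the third positive zero of $J_1$. Put $s=\sin\theta$ and $w=\cos2\theta=1-2s^2$.

Let $r\ge r_3$. Since $(J_0^2+J_1^2)'=-2J_1^2/r$ and $J_0(r_3)\approx-0.2497$, we have $J_0^2+J_1^2<1/16$. The recurrence $J_2=2J_1/r-J_0$ gives
$$
W-1=-(1+\kappa w)J_0+(3.2s+2\kappa w/r)J_1 .
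$$
The expression $(1+\kappa w)^2+(3.2s)^2$ is convex in $s^2$, so it is at most $\max(9,\,11.24)$. The vector of coefficients of $(J_0,J_1)$ therefore has length at most $\sqrt{11.24}+0.4<4$. By Cauchy--Schwarz, $W>0$.

Now let $3.8\le r\le7.4$. As $W$ is affine in $\kappa$, we may take $\kappa=6/7$ or $\kappa=2$. For fixed $r$ and $\kappa$, $W$ is a quadratic polynomial in $s\in[0,1]$. If $J_2<0$ and $0\le0.8J_1/(\kappa J_2)\le1$, its minimum is
$$
1-J_0+\kappa J_2+1.28\,J_1^2/(\kappa J_2).
$$
Otherwise the minimum is attained at $s=0$ or $s=1$. This gives the following lower bounds for $\min_sW$.
$$
\begin{array}{c|rrr|cc}
r&J_0&J_1&J_2&\kappa=6/7&\kappa=2\\\hline
3.8&-0.40256& 0.01282& 0.40930&1.092&0.624\\
4.2&-0.37656&-0.13865& 0.31053&0.666&0.311\\
4.6&-0.29614&-0.25655& 0.18459&0.316&0.105\\
5.0&-0.17760&-0.32758& 0.04657&0.089&0.036\\
5.2&-0.11029&-0.34322&-0.02172&0.030&0.055\\
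5.4&-0.04121&-0.34534&-0.08670&0.010&0.109\\
5.6& 0.02697&-0.33433&-0.14638&0.028&0.191\\
5.8& 0.09170&-0.31103&-0.19895&0.083&0.199\\
6.2& 0.20175&-0.23292&-0.27688&0.268&0.119\\
6.6& 0.27404&-0.12498&-0.31192&0.383&0.070\\
7.0& 0.30008&-0.00468&-0.30142&0.441&0.097\\
7.4& 0.27860& 0.10963&-0.24897&0.507&0.223
\end{array}
$$
To interpolate between the nodes, write
$$
W-1=-\frac1{2\pi}\int_0^{2\pi}e^{ir\cos(t-\theta)}\,(1+3.2\,i\sin t+\kappa\cos2t)\,dt .
$$
Differentiating twice and applying Cauchy--Schwarz, we get
$$
|\partial_r^2W|\le\sqrt{3/8}\,\sqrt{1+5.12+\kappa^2/2}<1.75 .
$$
So on an interval of length $d$, $W$ is at least the smaller of its two endpoint values minus $1.75\,d^2/8$. For $d=0.2$ the loss is less than $0.009$, and all entries are at least $0.010$. For $d=0.4$ the loss is $0.035$, and the entries at the ends of these intervals are at least $0.036$.
\end{proof}

\subsection*{Tangency points}

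Let $\beta,\xi,\eta,g$ be independent, where $\eta$ is a standard Gaussian and $\beta,\xi$ have the Rayleigh density $te^{-t^2/2}$ on $t>0$. Define
$$
F=\sqrt2\,\big(\beta J_1(r)\sin\theta-\xi J_2(r)\cos2\theta+\eta J_2(r)\sin2\theta\big)+g .
$$
The nodal line of $F$ through the origin is tangent there to the $x$-axis. We say that $F$ \emph{closes} if this line is a smooth Jordan curve contained in the half-plane $y\ge0$.

\begin{lemma}\label{lem:tangency}
We have $\sqrt2\,\pi\,\nu\le\P(F\text{ closes})$.
\end{lemma}

\begin{proof}
By symmetry, the bounded positive nodal domains have density $\nu/8\pi$ per unit area. The vectors $(\phi,\phi_x,\phi_y)$ and $(\phi,\phi_x,\phi_{xx})$ are non-degenerate Gaussian, so almost surely neither of them vanishes anywhere in the plane.

Take a lowest point in the closure of a bounded positive domain. At this point
$$
\phi=\phi_x=0,\qquad \phi_y>0,\qquad \phi_{xx}<0,
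$$
and the nodal line through it is a smooth Jordan curve with no lower point. Different domains give different points.

We count all points with these properties by applying the Kac--Rice formula to $(\phi,\phi_x)$. The density of this vector at zero is $1/(\sqrt2\,\pi)$. By \eqref{eq:jet} we condition on $X_0=X_1=0$ and use the weight
$$
(\phi_y)_+(-\phi_{xx})_+=\tfrac14\,(Y_1)_+(-X_2)_+ ,
$$
whose mean is $1/8\pi$. Under the weighted law, $Y_1$ and $-X_2$ are independent Rayleigh variables and the remaining coefficients keep their law. Thus $\phi$ is distributed as $F$, and
$$
\frac{\nu}{8\pi}\le\frac1{\sqrt2\,\pi}\cdot\frac1{8\pi}\,\P(F\text{ closes}).\qedhere
$$
\end{proof}

Bounding the probability by $1$ recovers Swerling's estimate.

\subsection*{Saddle points}

A non-degenerate saddle point $x_0$ of a function $G$ is called \emph{upper connected} if the two sectors of $\{G>G(x_0)\}$ at $x_0$ belong to the same component of this set. When $x_0$ is the origin we simply say that $G$ is upper connected.

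We need the following consequence of the Jordan curve theorem.

\medskip\noindent
{\em Separation.} Let $G$ have a non-degenerate saddle at the origin, with $G(0)=0$ and $G_{xx}(0)<0$. Let $\Gamma$ be a Jordan curve through the origin which is smooth near the origin and tangent there to the $x$-axis. If $G\le0$ on $\Gamma$, then $G$ is not upper connected.

\medskip\noindent
Indeed, one positive sector lies inside $\Gamma$ and the other lies outside, and a path in $\{G>0\}$ cannot cross $\Gamma$.

For $a\ge0$ and $z>0$ define
$$
G_{a,z}=-\frac a{\sqrt2}\,(1-J_0(r))+\sqrt2\,J_2(r)\Big(-\sqrt{a^2+z^2}\,\cos2\theta+\eta\sin2\theta\Big)+g .
$$
This function and its gradient vanish at the origin, where
$$
\partial_x^2G_{a,z}=-\frac{\sqrt{a^2+z^2}+a}{\sqrt8}<0,\qquad
\partial_y^2G_{a,z}=\frac{\sqrt{a^2+z^2}-a}{\sqrt8}>0 .
$$
So the origin is a non-degenerate saddle. It is upper connected exactly when, for small $\varepsilon$, the points $(0,\pm\varepsilon)$ are joined in $\{G_{a,z}>0\}$. Put
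$$
u(a,z)=\tfrac12-\P(G_{a,z}\text{ is upper connected}).
$$
Finally, let $A$ and $Z$ be independent positive random variables with densities
$$
\sqrt{3/\pi}\;e^{-3a^2/4}\qquad\text{and}\qquad\sqrt{2/\pi}\;z^2e^{-z^2/2}.
$$

\begin{lemma}\label{lem:saddle}
We have $\E\,u(A,Z)=\frac12-\sqrt3\,\nu$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.9]{BMM1}, whose hypotheses the random plane wave satisfies (see \cite{BMM2}). Count the critical points at which $\phi>0$. Let $m^+,m^-,s^+,s^-$ be the mean numbers per unit area of those which are maxima, minima, upper connected saddles and other saddles, respectively. The cited theorem states that the bounded components of $\{\phi\ge0\}$ have density $m^+-s^-$, and that the closed nodal lines have density $m^+-s^-+s^+-m^-$.

The second density is twice the first, which equals $\nu/8\pi$. Subtracting gives $\nu/8\pi=s^+-m^-$. Since $\Delta\phi=-\phi$, there are no positive minima, so $\nu/8\pi=s^+$.

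We compute $s^+$ by the Kac--Rice formula. The density of $\nabla\phi(0)$ at zero is $1/\pi$. Condition on $X_1=Y_1=0$, and put $a=\sqrt2X_0$ and $R^2=X_2^2+Y_2^2$. By \eqref{eq:jet} the Hessian determinant is $(a^2-R^2)/8$. By rotation invariance of $g$, the conditional probability that the saddle is upper connected, given $X_0,X_2,Y_2$, is a function $P(a,R)$. Therefore
$$
\frac\nu{8\pi}=\frac1\pi\int_0^\infty\frac{e^{-a^2/4}}{2\sqrt\pi}\int_a^\infty\frac{R^2-a^2}8\,P(a,R)\,Re^{-R^2/2}\,dR\,da .
$$
The substitution $R^2=a^2+\rho^2$ turns this into
$$
\sqrt3\,\nu=\int_0^\infty\!\!\int_0^\infty P\big(a,\sqrt{a^2+\rho^2}\big)\,\sqrt{3/\pi}\,e^{-3a^2/4}\cdot\tfrac12\rho^3e^{-\rho^2/2}\,d\rho\,da .
$$
Here $\frac12\rho^3e^{-\rho^2/2}$ is the density of $\sqrt{Z^2+\eta^2}$. To finish, note that $\E\,P(a,\sqrt{a^2+z^2+\eta^2})$ is the probability that $G_{a,z}$ is upper connected.
\end{proof}

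The next lemma is where self-duality enters.

\begin{lemma}\label{lem:half}
The function $u(a,z)$ is non-negative and non-decreasing in $a$.
\end{lemma}

\begin{proof}
For $a<a'$ we have
$$
G_{a,z}-G_{a',z}=\frac{a'-a}{\sqrt2}\,\big(1-J_0(r)+\kappa J_2(r)\cos2\theta\big),
$$
where
$$
\kappa=2\,\frac{\sqrt{a'^2+z^2}-\sqrt{a^2+z^2}}{a'-a}\in[0,2].
$$
By \eqref{eq:b1} this difference is non-negative in the whole plane. Hence $G_{a,z}$ is upper connected whenever $G_{a',z}$ is, which proves the monotonicity.

It remains to show that $u(0,z)\ge0$. Let $G=G_{0,z}$. The function $-G(r,\theta+\pi/2)$ has the same law as $G$, so $G$ and $-G$ are upper connected with the same probability.

Suppose that $-G$ is upper connected. Then the two short halves of the $x$-axis at the origin are joined by a polygonal path in $\{G<0\}$. From this path and a segment of the axis around the origin we obtain a Jordan curve on which $G\le0$. By separation, $G$ is not upper connected. The two events are thus disjoint, and each has probability at most $1/2$.
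\end{proof}

\subsection*{The coupling}

We build $F$ and $G_{a,z}$ from the same $\eta$ and $g$. Call $z$ \emph{admissible} for $(a,\xi)$ if
\begin{equation}\label{eq:adm}
\xi+\tfrac37a\le\sqrt{a^2+z^2}\le\xi+a .
\end{equation}

\begin{lemma}\label{lem:conflict}
Fix $\beta,\xi>0$. Let $a=5\beta/8$, and let $z$ be admissible for $(a,\xi)$. If $F$ closes, then $G_{a,z}$ is not upper connected. Consequently
$$
\P(F\text{ closes}\mid\beta,\xi)\le\tfrac12+u(a,z).
$$
\end{lemma}

\begin{proof}
Put $\kappa=2(\sqrt{a^2+z^2}-\xi)/a$, which lies in $[6/7,2]$ by \eqref{eq:adm}. Then
$$
F-G_{a,z}=\frac a{\sqrt2}\,\big(1-J_0(r)+3.2\,J_1(r)\sin\theta+\kappa J_2(r)\cos2\theta\big).
$$
By \eqref{eq:b2}, $G_{a,z}\le F$ in the half-plane $y\ge0$. If $F$ closes, its nodal line $\Gamma$ through the origin lies in this half-plane, so $G_{a,z}\le0$ on $\Gamma$. The claim follows by separation.
\end{proof}

It remains to choose $z$ so that the resulting pair $(a,z)$ can be compared with $(A,Z)$. Let $\alpha=5\beta/8$, so that $\P(\alpha>t)=e^{-1.28t^2}$.

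\begin{lemma}\label{lem:transport}
There is a measurable function $z(a,\xi)$ which is admissible for all $a>0$ and $0<\xi\le3$, and for which
$$
\E\big[u(\alpha,z(\alpha,\xi));\ \xi\le3\big]\le1.37\;\E\,u(A,Z).
$$
\end{lemma}

\begin{proof}
Let $q$ be the increasing function defined by $\P(Z>q(x))=e^{-x^2/2}$. Then $q(\xi)$ has the law of $Z$. Put $b=0.46$ and
$$
z(a,\xi)=\begin{cases}\sqrt{\xi^2+2a\xi},&a\le b,\\ q(\xi),&a>b.\end{cases}
$$

{\em Step 1: a likelihood ratio.} For fixed $a$, divide the density of $\sqrt{\xi^2+2a\xi}$ by the density of $Z$. In terms of $\xi$, the ratio is
$$
\varrho_a(\xi)=\sqrt{\frac\pi2}\;\frac{e^{a\xi}}a\,h\Big(\frac\xi a\Big),\qquad h(w)=\frac{\sqrt w}{(1+w)\sqrt{2+w}} .
$$
With $t=1+w$ we have
$$
(\log h)'(w)=\frac1{t^2-1}-\frac1t .
$$
In particular $h$ decreases on $[1,\infty)$. Also $(\log h)'>-b^2$ everywhere. Indeed, this is equivalent to
$$
b^2t^3-t^2+(1-b^2)t+1>0\qquad\text{for }t>1,
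$$
and the minimum of this cubic on $[1,\infty)$ is $0.0035\ldots$, attained at $t=2.688\ldots$ Hence $\varrho_b$ is increasing in $\xi$.

{\em Step 2: admissibility.} For $a\le b$ we have $\sqrt{a^2+z^2}=\xi+a$, so \eqref{eq:adm} holds.

Let $a>b$. Since $\varrho_b$ is increasing, $\sqrt{\xi^2+2b\xi}$ stochastically dominates $Z$. Therefore $q(x)^2\le x^2+2bx\le x^2+2ax$, which is the right inequality in \eqref{eq:adm}.

For the left inequality we show that $q(x)\ge\sigma x$ on $[0,3]$, where $\sigma^2=49/40$. This suffices, because Cauchy--Schwarz then gives
$$
\big(\xi+\tfrac37a\big)^2\le\big(\sigma^2\xi^2+a^2\big)\big(\tfrac{40}{49}+\tfrac9{49}\big)\le q(\xi)^2+a^2 .
$$
We must check that $D(x)=\P(Z>\sigma x)-e^{-x^2/2}$ is non-negative on $[0,3]$. We have $D(0)=D(\infty)=0$ and
$$
D'(x)=xe^{-x^2/2}\Big(1-\sqrt{2/\pi}\,\sigma^3xe^{-9x^2/80}\Big).
$$
Thus $D$ first increases, then decreases, and finally increases to $0$. It is therefore enough to check that $D(3)>0$. Using $\P(Z>t)=2\Psi(t)+\sqrt{2/\pi}\,te^{-t^2/2}$, we find
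$$
\P(Z>3\sigma)>0.0115>0.0112>e^{-9/2}.
$$

{\em Step 3: the range $a\le b$.} Here the joint density of $(\alpha,z(\alpha,\xi))$ divided by that of $(A,Z)$ is
$$
\Lambda(a,\xi)=\frac{2.56\,a\,e^{-1.28a^2}}{\sqrt{3/\pi}\,e^{-0.75a^2}}\,\varrho_a(\xi)
=\frac{2.56\,\pi}{\sqrt6}\,e^{a\xi-0.53a^2}\,h(w),\qquad w=\frac\xi a .
$$
In particular
$$
\Lambda(b,3)\approx3.2833\times3.5532\times0.11631<1.36 .
$$
We claim that $\Lambda(a,\xi)<1.36$ whenever $a\le b$ and $\xi\le3$. There are three cases.
\begin{itemize}
\item If $w\le0.53$, the exponent is non-positive. Since $h\le1/\sqrt8$, we get $\Lambda<1.17$.
\item If $0.53<w\le3/b$, the exponent is $a^2(w-0.53)\le b^2(w-0.53)$. Hence $\Lambda(a,\xi)\le\Lambda(b,bw)$, and this is at most $\Lambda(b,3)$ by Step 1.
\item If $w>3/b$, then $h(w)\le h(3/b)$, and the exponent is at most $3a-0.53a^2\le3b-0.53b^2$. Again $\Lambda(a,\xi)\le\Lambda(b,3)$.
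\end{itemize}
Since $u\ge0$, it follows that
\begin{equation}\label{eq:low}
\E\big[u(\alpha,z(\alpha,\xi));\ \alpha\le b,\ \xi\le3\big]\le1.37\;\E\big[u(A,Z);\ A\le b\big].
\end{equation}

{\em Step 4: the range $a>b$.} We first show that
\begin{equation}\label{eq:tail}
\P(\alpha>t)\le1.37\,\P(A>t)\qquad\text{for all }t\ge0 .
\end{equation}
With $x=\sqrt{3/2}\,t$, the ratio $\P(A>t)/\P(\alpha>t)$ equals $e^{L(x)}$, where
$$
L(x)=\log\big(2\Psi(x)\big)+\tfrac{64}{75}x^2 .
$$
The sum $1+(\log\Psi)''(x)$ is the variance of a standard Gaussian conditioned to exceed $x$, so it is positive. Hence $L''>53/75>0.7$. From $\Psi(0.8)\approx0.211855$ and $\Psi'(0.8)\approx-0.289692$ we get
$$
e^{L(0.8)}>0.7315,\qquad |L'(0.8)|<0.003 .
$$
Thus $L\ge L(0.8)-0.003^2/1.4$ everywhere. So $e^L>0.731>1/1.37$, which proves \eqref{eq:tail}.

By Lemma~\ref{lem:half}, the function $v(a)=\mathbf 1_{\{a>b\}}\,\E\,u(a,Z)$ is non-negative and non-decreasing. So \eqref{eq:tail} gives $\E\,v(\alpha)\le1.37\,\E\,v(A)$. Since $q(\xi)$ has the law of $Z$ and is independent of $\alpha$, this reads
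\begin{equation}\label{eq:high}
\E\big[u(\alpha,q(\xi));\ \alpha>b\big]\le1.37\;\E\big[u(A,Z);\ A>b\big].
\end{equation}
Restricting the left side to $\xi\le3$ can only decrease it. Adding \eqref{eq:low} and \eqref{eq:high} completes the proof.
\end{proof}

\subsection*{Proof of the theorem}

On the event $\xi>3$, which has probability $e^{-9/2}$, we bound the conditional probability that $F$ closes by $1$. On the complement we apply Lemma~\ref{lem:conflict} with the function $z$ from Lemma~\ref{lem:transport}. Together with Lemmas~\ref{lem:tangency} and~\ref{lem:saddle} this gives
\begin{align*}
\sqrt2\,\pi\,\nu\le\P(F\text{ closes})
&\le\tfrac12+\tfrac12e^{-9/2}+\E\big[u(\alpha,z(\alpha,\xi));\ \xi\le3\big]\\
&\le\tfrac12+\tfrac12e^{-9/2}+1.37\,\big(\tfrac12-\sqrt3\,\nu\big).
\end{align*}
Solving for $\nu$,
$$
\nu\le\frac{2.37+e^{-9/2}}{2\,(\sqrt2\,\pi+1.37\sqrt3)}<\frac{2.3812}{13.631}<0.1747 .
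$$
This proves the theorem. \qed

\medskip
{\em Remark.} The constant $1.37$ measures how far the law of the slope at a tangency point is from the law of the height at a saddle point. Even if it could be replaced by $1$, with no cut-off in $\xi$, the argument would give only $1/(\sqrt2\,\pi+\sqrt3)\approx0.162$. Substantial further progress will need additional information about the nodal lines.

\section*{Conclusion}

We have lowered the upper bound for the Bogomolny--Schmit constant from $0.2251$ to $0.175$, which is less than three times the value found in simulations. In particular, a random spherical harmonic of large degree $n$ has fewer than $0.175\,n^2$ nodal domains with probability tending to one. The gain comes from an exact non-local property of the wave, the symmetry between the two ways of connecting a saddle point. The bound is not sharp enough to decide between the conjectured value $0.0624$ and the numerical value $0.0589$. It also does not address the conjectured convergence of crossing probabilities to Cardy's formula.

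\end{document}
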